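\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\h}{{\mathsf h}}
\newcommand{\Poin}{{\rm Poin}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\codim}{{\rm codim}}

\begin{document}
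\title{The Hodge ideals of a hyperplane arrangement\\
with arbitrary weights and their Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(\Delta)$ be the algebra of rational functions with poles along a
complex hyperplane arrangement, and twist it by a product of rational
powers of the defining linear forms. We determine the Hodge filtration
of the resulting module for every arrangement and all exponents. The
answer is one explicit linear condition for each flat, and it extends
Musta\c t\u a's formula for multiplier ideals to all Hodge ideals. It
also yields the microlocal $V$-filtration. We then give a closed
combinatorial formula for the two-variable Poincar\'e series, settling
the case left open by Dirks and Musta\c t\u a. For small exponents the
Hodge filtration turns out to be the filtration by degrees of
denominators studied by Horiuchi and Terao.

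\noindent
{\it Mathematics Subject Classification (2020): 32S22, 14F10, 14F18,
13D40}
\end{abstract}

\section{Introduction and main results}

Let $V$ be a complex vector space of dimension $\ell$ and $S$ its ring
of polynomial functions. Fix pairwise nonproportional linear forms
$\Delta=\{\alpha_1,\dots,\alpha_n\}$. We suppose that they span $V^*$;
the general case follows by dividing out their common kernel. Put
$Q=\alpha_1\cdots\alpha_n$ and $R=R(\Delta)=S[Q^{-1}]$. Let $\A$ be the
arrangement of the hyperplanes $H_i=\ker\alpha_i$. Its {\bf flats} are
the intersections of these hyperplanes, and $\Poin(\A,\cdot)$ is its
Poincar\'e polynomial. We write $\Hilb$ for the Hilbert series, in the
variable $s$, of a graded vector space.

Let $R_k=\sum_{|j|\le k}S\alpha^{-j}$, where $j\in\Z_{\ge0}^n$, be the
filtration of $R$ by degrees of denominators. The formula of Horiuchi
and Terao \cite[Theorem 1.2, Proposition 2.2]{HT}, rewritten for the
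total degree, is
\begin{equation}\label{HT}
\sum_{k\ge0}\Hilb(R_k/R_{k-1})\,t^k=
\frac1{(1-s)^\ell}\,\Poin\left(\A,\frac{t(1-s)}{s-t}\right).
\end{equation}
Such expressions are always expanded in $\Z((s))[[t]]$. We shall see
that $R_\bullet$ is the simplest member of a family of filtrations
coming from Hodge theory, and we compute the whole family.

\begin{definition}
For $\beta\in\Q_{>0}^n$ let $M(\beta)=R\,\alpha^{-\beta}$, where
$\alpha^{-\beta}=\prod\alpha_i^{-\beta_i}$. Saito's {\bf Hodge
filtration} on this module over the Weyl algebra has the form
\[
F_kM(\beta)=I_k(\beta)\,Q^{-k}\alpha^{-\beta}\qquad(k\ge0).
\]
The ideals $I_k(\beta)\subseteq S$ are the {\bf Hodge ideals} of the
divisor $\sum\beta_iH_i$ {\rm\cite{MP1}}. Giving the symbol
$\alpha^{-\beta}$ degree zero, we put
\[
\Poin(M(\beta),s,t)=\sum_{k\ge0}
\Hilb\big(F_kM(\beta)/F_{k-1}M(\beta)\big)\,t^k.
\]
\end{definition}

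The ideal $I_0(\beta)$ is a multiplier ideal and was computed by
Musta\c t\u a \cite{Mu}. Dirks and Musta\c t\u a \cite{DM} found the
Poincar\'e series for $\beta=(1,\dots,1)$, and observed that rational
coefficients seem to call for a new idea.

Our description uses auxiliary variables $\eta_1,\dots,\eta_n$. For a
flat $X\ne V$ put
\[
\Delta_X=\{i\mid X\subseteq H_i\},\quad r_X=\codim X,\quad
\beta_X=\sum_{i\in\Delta_X}\beta_i,\quad a_X=\lceil\beta_X\rceil .
\]
The index $0$ refers to the flat $\{0\}$. Let $\ord_X$ be the order of
vanishing along $X$. Call $X$ {\bf irreducible} if the forms indexed by
$\Delta_X$ cannot be divided into two nonempty sets with independent
spans.

\begin{definition}
Choose $B\subseteq\Delta_X$ indexing a basis of $X^\perp$, and vectors
$e_b\in V$ $(b\in B)$ with $\alpha_c(e_b)=\delta_{bc}$ for $c\in B$.
Put
\[
\zeta_b=\sum_{i\in\Delta_X}\alpha_i(e_b)\eta_i,\qquad
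\Box_X=\sum_{b\in B}\partial_{e_b}\frac{\partial}{\partial\eta_b}.
\]
Write $g\in\C(V)[\eta]$ uniquely as
$\sum f_{c,j}\,\zeta^c\prod_{i\notin B}\eta_i^{j_i}$ with
$f_{c,j}\in\C(V)$, and set
\[
v_X(g)=\min_{c,j}\Big(\ord_Xf_{c,j}-\sum_{i\in\Delta_X\setminus B}j_i\Big).
\]
Finally define
\[
G_k(\beta)=\{g\in S[\eta]\mid \deg_\eta g\le k,\ \
v_X(e^{\Box_X}g)\ge a_X-r_X\ \text{for all flats}\ X\neq V\}.
\]
\end{definition}

The exponential is a finite sum on each $g$. The conditions do not
depend on the choices made (Lemma \ref{local}). Write
$(x)_j=x(x+1)\cdots(x+j-1)$, and let
$\mathsf L_\beta:S[\eta]\to M(\beta)$ be the $S$-linear Laplace
transform
\[
\mathsf L_\beta(\eta^j)=\prod_{i=1}^n(\beta_i)_{j_i}\,
\alpha_i^{-\beta_i-j_i}.
\]
Our main result is the following.

\begin{theorem}\label{main}
For every arrangement, every $\beta\in\Q_{>0}^n$ and every $k\ge0$,
\[
F_kM(\beta)=\mathsf L_\beta\big(G_k(\beta)\big).
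\]
In the definition of $G_k(\beta)$ the irreducible flats suffice.
\end{theorem}

In each degree, $I_k(\beta)$ is thus obtained by solving an explicit
finite system of linear equations. The case $k=0$ is Musta\c t\u a's
formula, with Teitler's reduction to irreducible flats \cite{Te}.

Next let $V^\bullet$ be the Kashiwara--Malgrange filtration on the module
$\bigoplus_jS\,\partial_\tau^j\delta$ attached to the graph $\tau=Q$,
normalized so that $\partial_\tau\tau-\lambda$ is nilpotent on
${\rm gr}_V^\lambda$. For rational $\lambda>0$ put
\[
\widetilde I_k(\lambda)=\Big\{f_k\ \Big|\
\sum_{j\le k}f_j\,\partial_\tau^j\delta\in V^\lambda
\text{ for some }f_0,\dots,f_{k-1}\Big\}.
\]
For $\lambda\le1$ these ideals form Saito's microlocal $V$-filtration
\cite{Sa}. Up to indexing they are the higher multiplier ideals of
\cite{SY}.

\begin{theorem}\label{micro}
The ideal $\widetilde I_k(\lambda)$ consists of the polynomials
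\[
g(Q/\alpha_1,\dots,Q/\alpha_n),
\]
where $g\in S[\eta]$ is homogeneous of degree $k$ in $\eta$ and
$v_X(g)\ge\lceil\lambda|\Delta_X|\rceil-r_X$ for all flats $X\ne V$.
It has the same Hilbert series as $I_k(\lambda,\dots,\lambda)$.
\end{theorem}

We turn to the Poincar\'e series. For $i\ge0$ define polynomials in $u$
and $t$ by
\[
A_i(u)=\sum_{c=0}^i\binom ic\binom{u+c}i(-t)^c,\qquad
B_i(u)=\sum_{c=0}^i\binom ic\binom{u+i-c}i(-t)^c.
\]
Two flats $X\supsetneq X'$ determine an arrangement in $X/X'$, of rank
$r=\dim X/X'$. Write its Poincar\'e polynomial as
$(1+x)\sum_{i<r}\bar b_ix^i$, and put
\[
\kappa_{X,X'}(u,v)=\sum_{i=0}^{r-1}\bar b_i\,A_{r-1-i}(u)\,B_i(v).
\]

\begin{theorem}\label{series}
We have
\[
\Poin(M(\beta),s,t)=\frac{1-t}{(s-t)^\ell}\sum_{u\ge a_0}\Theta(u)s^u,
\qquad
\Theta(u)=\sum(t-1)^m\prod_{i=1}^{m+1}\kappa_{X_{i-1},X_i}(j_i,j_{i-1}).
\]
The last sum runs over the chains of flats
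$V=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_{m+1}=0$ with $m\ge0$,
and over the integers $j_1,\dots,j_m$ with $0\le j_i\le a_{X_i}-2$.
Here $j_0=-1$ and $j_{m+1}=u-1$.
\end{theorem}

Only flats with $\beta_X>1$ occur inside a chain. By Theorems
\ref{micro} and \ref{series}, the Hilbert series of all the ideals
$I_k(\beta)$ and $\widetilde I_k(\lambda)$ are determined by the
intersection lattice and the weights. The series also has a positive
form, which resembles \eqref{HT}.

\begin{theorem}\label{positive}
Write $\Poin(\A,x)=(1+x)\sum\bar b_ix^i$ and $z=(1-s)/(s-t)$. There are
unique integers $h_{i,k}$ such that
\[
\Poin(M(\beta),s,t)=\frac{s^{a_0}(1+z)}{(1-s)^\ell}
\sum_{0\le k\le i<\ell}h_{i,k}\,z^it^k.
\]
They satisfy $h_{i,k}\ge0$ and $\sum_kh_{i,k}=\bar b_i$.
\end{theorem}

The filtration by denominators fits into this family as follows.

\begin{corollary}\label{denominators}
One always has $F_kM(\beta)\subseteq R_k\,\alpha^{-\beta}$. Equality
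holds for all $k$ if and only if $\beta_X\le1$ for every irreducible
flat $X$.
\end{corollary}

\begin{example}
{\rm
(1) Let $\Delta=\{x,y,x+y\}$, with all $\beta_i\le1$ and
$1<\beta_1+\beta_2+\beta_3\le2$. Only the origin imposes a condition.
With $\zeta_1=\eta_1+\eta_3$ and $\zeta_2=\eta_2+\eta_3$ we get
$G_1(\beta)=S+S\zeta_1+S\zeta_2+(x,y)\eta_3$. Hence
\[
I_1(\beta)=\big(\beta_1y(x+y)+\beta_3xy,\ \
\beta_2x(x+y)+\beta_3xy\big),
\]
because these two coprime quadrics generate all cubics. The ideal varies
with $\beta$, while its Hilbert series does not.

(2) Let $\ell=3$ and all $\beta_i\le1$. Put $d=a_0$. Let $p$ run over
the one-dimensional flats, and put $m_p=|\Delta_p|$. Formula
\eqref{hik} below and Riemann--Roch give $h_{0,0}=1$, $h_{1,0}=d-1$,
$h_{1,1}=n-d$ and
\begin{align*}
h_{2,0}&=\binom{d-1}2-\sum_p\binom{a_p-1}2,\\
h_{2,1}&=(d-1)(n-d)-\sum_p(a_p-1)(m_p-a_p),\\
h_{2,2}&=\binom{n-d}2-\sum_p\binom{m_p-a_p}2 .
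\end{align*}
For the lattice of the Fano plane, with all weights $7/10$, the first
expression equals $-1$. So the inequalities of Theorem \ref{positive}
are real constraints on the lattices of complex arrangements.
}
\end{example}

\begin{remark}
{\rm
The two extreme cases of Theorem \ref{positive} were known as formulas.

(1) If $\sum\beta_i\le1$, then $h_{i,i}=\bar b_i$ and the series is the
right side of \eqref{HT}.

(2) If $\beta=(1,\dots,1)$, then $h_{i,0}=\bar b_i$ and the series is
$s^n(1-s)^{-\ell}\Poin(\A,z)$. This is the theorem of \cite{DM}.

Other computations of Hodge ideals cover weighted homogeneous isolated
singularities \cite{Zh}, hence the case $\ell=2$, and reduced tame
arrangements \cite{BD}. Our Hodge-theoretic input is taken from
Musta\c t\u a and Popa \cite{MP1,MP2}. Treating the exponents as
independent variables is the point of view of the multivariate
$V$-filtration of Sabbah and of Davis and Yang \cite{DY}, although we do
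not use their results. The bundle $\cQ$ of Section 2 is a variant of the
variety of critical points in \cite{Hu}. Budur and Saito \cite{BS} used
Riemann--Roch on the wonderful model to show that the spectrum is
combinatorial. Their method can also give the combinatorial invariance
of our series, though not the closed formula. Proposition \ref{kappa} is
a $K$-theoretic counterpart of intersection numbers computed in
\cite{HK,BEST}. We do not determine minimal generators of the Hodge
ideals, nor the generation level of the filtration.
}
\end{remark}

\section{The filtered vector space $G(\beta)$}

Put $K=\C(V)$. For $v\in V$ let $\xi_v=\sum_i\alpha_i(v)\eta_i$, and
consider the following operators on $K[\eta]$:
\[
\nabla_v=\partial_v-\xi_v,\qquad
\tau_i=\alpha_i-\frac\partial{\partial\eta_i},\qquad
\sigma_i=\eta_i\tau_i.
\]
The $K$-linear map
$\eta^j\mapsto\prod_i(\sigma_i)_{j_i}\alpha_i^{-\sigma_i-j_i}$, in which
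the $\sigma_i$ are read as indeterminates, is an isomorphism
\begin{equation}\label{mellin}
K[\eta]\simeq K[\sigma]\,\alpha^{-\sigma}.
\end{equation}
It preserves the filtrations by degree in $\eta$ and in $\sigma$. One
checks on monomials that $\nabla_v$ becomes differentiation and
$\sigma_i$ becomes multiplication by $\sigma_i$. The operator $\tau_i$
becomes the bijection that replaces $\sigma_i$ by $\sigma_i-1$
everywhere, also in the exponent. The map $\mathsf L_\beta$ becomes
evaluation at $\sigma=\beta$.

In particular the polynomial ring $\C[\nabla,\sigma]$ in $\ell+n$
variables acts on $K[\eta]$. The {\bf symbol} of an element of $K[\eta]$
is its part of top degree in $\eta$. On symbols, $\nabla_v$ and
$\sigma_i$ act as multiplication by $-\xi_v$ and $\alpha_i\eta_i$.

\begin{lemma}\label{local}
For a flat $X\neq V$ and $m\in\Z$ put
$K_X^m=\{g\in K[\eta]\mid v_X(e^{\Box_X}g)\ge m\}$.

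{\rm (1)} $K_X^m$ is stable under $\C[\nabla,\sigma]$.

{\rm (2)} The operator $\sum_{i\in\Delta_X}\sigma_i-r_X-m$ maps $K_X^m$
into $K_X^{m+1}$.

{\rm (3)} The elements of $K_X^m$ of degree at most $k$ are the sums of
elements $Pf$, where $P\in\C[\nabla,\sigma]$ has degree at most $k$,
$f\in K$ and $\ord_Xf\ge m$. Their parts of degree $k$ are the forms
$g$ of degree $k$ with $v_X(g)\ge m$.
\end{lemma}

\begin{proof}
For an operator $T$ write $T^*=e^{\Box_X}Te^{-\Box_X}$. Use the
coordinates $\zeta_b$ $(b\in B)$ and $\eta_i$ $(i\notin B)$, and let
$\partial'_i$ be the derivative with respect to $\eta_i$ in these
coordinates. The derivative with respect to $\zeta_b$ is the original
$\partial/\partial\eta_b$. Taking commutators with $\Box_X$ gives
\[
\nabla_{e_b}^*=-\xi_{e_b},\qquad\nabla_v^*=\nabla_v\quad(v\in X),
\]
and
\[
\begin{array}{lll}
\eta_b^*=\eta_b+\partial_{e_b},&\tau_b^*=\alpha_b&(b\in B),\\[2pt]
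\eta_i^*=\eta_i,&\tau_i^*=\alpha_i-\partial_i'&(i\in\Delta_X\setminus B),\\[2pt]
\eta_i^*=\eta_i,&\tau_i^*=\alpha_i-\partial'_i+
\sum_b\alpha_i(e_b)\,\partial/\partial\zeta_b&(i\notin\Delta_X).
\end{array}
\]
No $\nabla_v^*$ lowers $v_X$. For $i\in\Delta_X$, the operator
$\tau_i^*$ raises $v_X$ by at least one and $\eta_i^*$ lowers it by at
most one. For $i\notin\Delta_X$ neither lowers it. This proves (1).

Since $\sum_{i\in\Delta_X}\alpha_i\eta_i=\sum_b\alpha_b\zeta_b$, we have
\[
\sum_{i\in\Delta_X}\sigma_i^*=r_X+\Big(\sum_b\alpha_b\partial_{e_b}
-\sum_{i\in\Delta_X\setminus B}\eta_i\partial'_i\Big)+\sum_b\alpha_b\zeta_b .
\]
The bracket acts as $m$ on $\{v_X\ge m\}/\{v_X\ge m+1\}$, and the last
sum raises $v_X$. This proves (2).

The elements $Pf$ in (3) lie in $K_X^m$ by (1). Conversely let
$g\in K_X^m$ have degree $k$. Its symbol is that of $e^{\Box_X}g$, so it
has $v_X\ge m$. Any form of degree $k$ with $v_X\ge m$ is a sum of
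products of some $f$, with $\ord_Xf\ge m$, and $k$ factors from the list
\[
\zeta_b\ \ (b\in B),\qquad\alpha_i\eta_i\ \ (i\in\Delta_X\setminus B),
\qquad\eta_i\ \ (i\notin\Delta_X).
\]
Each factor is a combination of the $\xi_v$ and the $\alpha_i\eta_i$
with coefficients of nonnegative order along $X$. So the form is the
symbol of a sum of elements $Pf$. Subtract this sum from $g$ and use
induction on $k$.
\end{proof}

Let $\mathcal I$ be either the set of all flats other than $V$, or the
set of irreducible ones. For the moment define $G_k=G_k(\beta)$ by the
conditions for $X\in\mathcal I$ only. Let $Y\to V$ be the wonderful model
of De Concini and Procesi \cite{DP} for $\mathcal I$. This is a
projective morphism, and an isomorphism over $U=\{Q\ne0\}$. We use three
standard properties.

\begin{itemize}
\item[(a)] The boundary $E=\sum_{X\in\mathcal I}E_X$ has simple normal
crossings, and $E_X$ defines the valuation $\ord_X$.
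\item[(b)] For linear coordinates $x_1,\dots,x_\ell$ on $V$, we have
$\Omega_Y^\ell(\log E)=\cO_Y(\sum r_XE_X)\,dx$.
\item[(c)] The forms $d\alpha_i/\alpha_i$ generate $\Omega^1_Y(\log E)$.
Indeed $Y$ is covered by charts whose coordinates are Laurent monomials
in a basis chosen from $\Delta$, and in which $E$ is the union of the
coordinate hyperplanes.
\end{itemize}

Put $N=\sum a_XE_X$ and $\cL=\cO_Y(\sum(r_X-a_X)E_X)$, and write
$\nabla_c$ for $\nabla_{\partial/\partial x_c}$. Define a complex of
Zariski sheaves on $Y$ by
\[
C^{-p}=\C[\nabla,\sigma]\otimes_\C\Omega_Y^{\ell-p}(\log E)(-N),
\]
\[
d(P\otimes\omega)=P\otimes d\omega
-\sum_iP\sigma_i\otimes\frac{d\alpha_i}{\alpha_i}\wedge\omega
-\sum_cP\nabla_c\otimes dx_c\wedge\omega .
\]
Let $F_kC^{-p}$ be the part with $\deg P\le k-p$. The map
$P\otimes f\,dx\mapsto Pf$ from $C^0$ to $\cO_Y(*E)[\eta]$ vanishes on
$dC^{-1}$, because $\sigma_i(f/\alpha_i)=f\eta_i$. Let $\cG_k$ be the
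image of $F_kC^0$.

Let $\overline C$ be the filtered complex obtained from $C$ by putting
$\sigma=\beta$. The same formula maps $\overline C$ to
$\cO_Y(*E)\alpha^{-\beta}$. The next result is
\cite[Theorem 8.1 and Corollary C]{MP1}, written for left modules.

\begin{proposition}\label{MP}
{\rm (1)} We have $\mathbb H^q(Y,F_k\overline C)=0$ for $q\ne0$, and the
natural map $\mathbb H^0(Y,F_k\overline C)\to M(\beta)$ is injective with
image $F_kM(\beta)$.

{\rm (2)} We have $H^q(Y,\Omega_Y^{\ell-p}(\log E)(-N))=0$ for $q>p$.
\end{proposition}

The purpose of keeping $\sigma$ variable is the following: the graded
pieces of $C$ resolve vector bundles, so that membership can be tested in
codimension one.

\begin{proposition}\label{sheaf}
The complex $F_kC$ is a resolution of $\cG_k$. Moreover
$H^q(Y,\cG_k)=0$ for $q>0$, and $H^0(Y,\cG_k)=G_k$. The union
$G=\bigcup_kG_k$ is finitely generated over the ring of operators
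generated by $S$ and $\C[\nabla,\sigma]$.
\end{proposition}

\begin{proof}
The associated graded complex of $C$ is, up to signs, the tensor product
of $\cL$ with the Koszul complex of
\[
T_Y(-\log E)\longrightarrow\cO_Y\otimes(V\oplus\C^n),\qquad
\theta\longmapsto\sum_c\theta(x_c)\nabla_c
+\sum_i\frac{\theta(\alpha_i)}{\alpha_i}\sigma_i.
\]
By (c) this is the inclusion of a subbundle. Let $\cQ$ be the quotient,
a vector bundle of rank $n$. Then $F_kC/F_{k-1}C$ is a resolution of
$\cL\otimes\Sym^k\cQ$.

The substitution $\nabla_v\mapsto-\xi_v$,
$\sigma_i\mapsto\alpha_i\eta_i$ maps this bundle to the forms of degree
$k$ in $\cO_Y(*E)[\eta]$. The map is an isomorphism over $U$, and hence
is injective. By induction on $k$ it follows that $F_kC$ resolves
$\cG_k$, and that taking symbols gives
\begin{equation}\label{graded}
\cG_k/\cG_{k-1}\simeq\cL\otimes\Sym^k\cQ .
\end{equation}

By Proposition \ref{MP}(2), the term of degree $-p$ in the resolution of
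$\cL\otimes\Sym^k\cQ$ has no cohomology above degree $p$. So
$\cL\otimes\Sym^k\cQ$ has no higher cohomology, and by \eqref{graded}
neither has $\cG_k$.

By Lemma \ref{local}(3), the stalk of $\cG_k$ at the generic point of
$E_X$ is the part of $K_X^{a_X-r_X}$ of degree at most $k$. So every
global section of $\cG_k$ lies in
\begin{equation}\label{intersection}
R[\eta]\cap\bigcap_{X\in\mathcal I}K_X^{a_X-r_X}.
\end{equation}
Conversely let $g$ be an element of \eqref{intersection} of degree $k$.
Its symbol is a section of the vector bundle \eqref{graded} over $U$
which is regular at the generic point of each $E_X$. It is therefore a
global section. It lifts to $H^0(Y,\cG_k)$ because $H^1(Y,\cG_{k-1})=0$.
Subtracting the lift and using induction, we find $g\in H^0(Y,\cG_k)$.

For $X=H_i$ the valuation $v_X$ is the least order of a coefficient along
$H_i$, and $a_X-r_X\ge0$. Thus the coefficients of $e^{\Box_X}g$ have no
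pole along $H_i$, and the same is true for $g$. Hence
\eqref{intersection} lies in $S[\eta]$ and equals $G$.

Each $\cG_k$ is stable under $S$, by the Leibniz rule. Finally,
$\bigoplus G_k/G_{k-1}=\bigoplus H^0(Y,\cL\otimes\Sym^k\cQ)$ is finitely
generated over $S\otimes\C[\nabla,\sigma]$, since $Y\to V$ is proper.
This gives the last assertion.
\end{proof}

\section{A decomposition along chains of flats}

For flats $X\supsetneq X'$ let $W_{X,X'}$ be the wonderful model of
$\PP(X/X')$ obtained by blowing up all the flats in between. Put
$W=W_{V,0}$. Its boundary is $D=\sum D_X$, where $X\ne V,0$. Let $\h$ be
the pullback of the hyperplane class, and put $\h'=D-\h$. We use the
same notation, with subscripts, for the other models.

Boundary components meet exactly when the flats form a chain. One has
$D_X=W_1\times W_2$ with $W_1=W_{V,X}$ and $W_2=W_{X,0}$. The components
with larger, respectively smaller, flats cut out the boundary of $W_1$,
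respectively $W_2$ \cite{DP}. On $D_X$ we have
\begin{equation}\label{restriction}
\h=\h_2,\qquad -D_X=\h_1+\h'_2,\qquad \h'=\h'_1 .
\end{equation}
The first equality is clear. The second follows because the projection
from $X$ pulls the hyperplane class back to
$\h-\sum_{0\ne X'\subseteq X}D_{X'}$. The third follows from the first
two.

For a smooth projective variety $Z$ with a normal crossing boundary
$\partial$, define
\[
\Lambda_Z=\sum_p(-t)^{\dim Z-p}\,[\Omega_Z^p(\log\partial)]\in K(Z)[t].
\]
The residue sequence gives
\begin{equation}\label{product}
\Lambda_W|_{D_X}=(1-t)\,\Lambda_{W_1}\boxtimes\Lambda_{W_2}.
\end{equation}
In this section $x$ and $y$ are formal variables, and
\[
A=\frac{x-t}{1-x},\qquad B=\frac{1-ty}{1-y}.
\]

Choose a general flag of linear subspaces in $\PP(V)$, with inverse
images $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_{\ell-1}=W$. Each
$Z_i$ is smooth of dimension $i$ and transversal to the strata of $D$.
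Give it the boundary $D\cap Z_i$. Let $\Lambda_i'$ be the class defined
in the same way from the larger boundary $D_i'=(D\cap Z_i)+Z_{i-1}$.

\begin{lemma}\label{sections}
For a line bundle $\cN$ on $W$ put
$c_i(\cN)=\chi(Z_i,\Lambda'_i\otimes\cN(-\h))$. Then
\[
\sum_{u\ge0}\chi\big(W,\Lambda_W\otimes\cN(u\h)\big)x^u
=\frac1{1-x}\sum_{i=0}^{\ell-1}c_i(\cN)A^{\ell-1-i}.
\]
Moreover $c_i(\cO_W)=\bar b_i$, where
$\Poin(\A,x)=(1+x)\sum\bar b_ix^i$.
\end{lemma}

\begin{proof}
The residue and restriction sequences along $Z_{i-1}$ give, in
$K(Z_i)[t]$,
\[
\Lambda_i'=\Lambda_{Z_i}+\Lambda_{Z_{i-1}},\qquad
\Lambda'_i(-\h)=\Lambda_{Z_i}+t\Lambda_{Z_{i-1}}.
\]
So the numbers $f_i(u)=\chi(Z_i,\Lambda_{Z_i}\otimes\cN(u\h))$ satisfy
\[
f_i(u)+tf_{i-1}(u)=f_i(u-1)+f_{i-1}(u-1),\qquad
c_i(\cN)=f_i(0)+tf_{i-1}(0).
\]
For $\Phi_i=\sum_{u\ge0}f_i(u)x^u$ this says
$\Phi_i=c_i(\cN)/(1-x)+A\Phi_{i-1}$. The first assertion follows.

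The complement $Z_i\setminus D$ of a general section of $\A$ has Betti
numbers $\bar b_0,\dots,\bar b_i$. Its cohomology is spanned by
logarithmic forms \cite{Br}, and the logarithmic Hodge spectral sequence
degenerates \cite{De}. Hence $\chi(Z_i,\Omega^p(\log D))=\bar b_p$ for
$p\le i$. For $\cN=\cO_W$ we obtain
$f_i(0)=\sum_{p\le i}(-t)^{i-p}\bar b_p$, and so $c_i(\cO_W)=\bar b_i$.
\end{proof}

\begin{proposition}\label{kappa}
For all integers $u$ and $v$,
\[
\chi\big(W,\Lambda_W(u\h+v\h')\big)=\kappa_{V,0}(u,v).
\]
\end{proposition}

\begin{proof}
Call the left side $\theta(u,v)$. Both sides are polynomials in $u$ and
$v$, so we may suppose $u,v\ge0$. We use induction on $\ell$. For
$\ell=1$ both sides equal $1$.

Let $\mu$ be the M\"obius function of the lattice of flats, ordered by
reverse inclusion. For $X\supseteq X'$ let
\[
\Pi_{X,X'}(A,B)=\sum_{X\supseteq Z\supseteq X'}
\mu(X,Z)\,A^{\dim Z/X'}(-B)^{\dim X/Z}
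\]
be the homogenized Poincar\'e polynomial. M\"obius inversion gives
\begin{equation}\label{convolution}
\sum_X\Pi_{V,X}(-t,B)\,\Pi_{X,0}(A,t)=\Pi_{V,0}(A,B).
\end{equation}
The definitions give
\[
\sum_{u\ge0}A_i(u)x^u=\frac{A^i}{1-x},\qquad
\sum_{v\ge0}B_i(v)y^v=\frac{B^i}{1-y},\qquad B_i(-1)=t^i.
\]
Also $A+B=(1-t)(1-xy)/((1-x)(1-y))$ and $A+t=(1-t)x/(1-x)$. Therefore,
for every pair $X\supsetneq X'$,
\begin{align}
(1-t)(1-xy)\sum_{u,v\ge0}\kappa_{X,X'}(u,v)x^uy^v&=\Pi_{X,X'}(A,B),
\label{gen1}\\
(1-t)\sum_{u\ge1}\kappa_{X,X'}(u-1,-1)x^u&=\Pi_{X,X'}(A,t).\label{gen2}
\end{align}

Order the components of $D$ by increasing dimension of the flat. This
filters $\cO_D$ with quotients $\cO_{D_X}(-\h_2-\h_2')$. Since
$D=\h+\h'$, formulas \eqref{restriction}, \eqref{product} and the
induction hypothesis give
\[
\theta(u,v)-\theta(u-1,v-1)=(1-t)\sum_{X\ne V,0}
\kappa_{V,X}(0,v)\,\kappa_{X,0}(u-1,-1).
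\]
Multiply by $(1-t)x^uy^v$ and sum over $u\ge1$, $v\ge0$. By \eqref{gen1}
at $x=0$ and by \eqref{gen2}, the right side becomes the sum in
\eqref{convolution} without its terms for $X=V$ and $X=0$. Each of those
two terms depends on only one of $x$ and $y$. Thus
$T=\sum_{u,v\ge0}\theta(u,v)x^uy^v$ satisfies
\[
(1-t)(1-xy)\,T-\Pi_{V,0}(A,B)=\phi(x)+\psi(y)
\]
for some series $\phi$ and $\psi$.

By Lemma \ref{sections} with $\cN=\cO_W$, the left side vanishes at
$y=0$. So $\phi$ is constant, and the left side depends on $y$ alone.
As $\theta$ is a polynomial, $T$ is a rational function with poles only
along $x=1$ and $y=1$. The left side therefore vanishes on $xy=1$, since
$A+B$ divides $\Pi_{V,0}(A,B)$. Hence it is zero. Now compare with
\eqref{gen1}.
\end{proof}

\begin{proposition}\label{chains}
With $\Theta$ as in Theorem \ref{series},
\[
\chi\Big(W,\Lambda_W\big(u\h-\sum_{X\ne V,0}a_XD_X\big)\Big)=\Theta(u).
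\]
\end{proposition}

\begin{proof}
The divisor equals $(u-1)\h-\h'-\sum(a_X-1)D_X$, and in $K(W)$
\[
[\cO(-(a_X-1)D_X)]=1-\sum_{j=0}^{a_X-2}[\cO_{D_X}(-jD_X)].
\]
Multiply these identities over all $X$ and expand. By transversality the
nonzero terms are indexed by chains $X_1\supsetneq\dots\supsetneq X_m$ and
integers $0\le j_i\le a_{X_i}-2$. Such a term has sign $(-1)^m$ and is a
line bundle on
\[
D_{X_1}\cap\dots\cap D_{X_m}=\prod_{i=1}^{m+1}W_{X_{i-1},X_i}.
\]
By \eqref{restriction}, the class
$(u-1)\h-\h'-\sum j_iD_{X_i}$ restricts to $j_i\h_i+j_{i-1}\h_i'$ on the
$i$-th factor, where $j_0=-1$ and $j_{m+1}=u-1$. By \eqref{product},
$\Lambda_W$ restricts to $(1-t)^m$ times the product of the classes of
the factors. Apply Proposition \ref{kappa} to each factor.
\end{proof}

\section{Proofs}

\noindent
{\it Proof of Theorem \ref{main}.}
The Koszul complex on $\sigma_1-\beta_1,\dots,\sigma_n-\beta_n$ gives an
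exact sequence of complexes
\[
0\to{\textstyle\bigwedge^n}\C^n\otimes F_{k-n}C\to\dots\to
\C^n\otimes F_{k-1}C\to F_kC\to F_k\overline C\to0 .
\]
By Proposition \ref{sheaf}, the hypercohomology of $F_jC$ is $G_j$,
placed in degree zero. Proposition \ref{MP}(1) now gives an exact
sequence
\[
0\to{\textstyle\bigwedge^n}\C^n\otimes G_{k-n}\to\dots\to
\C^n\otimes G_{k-1}\to G_k\to F_kM(\beta)\to0 .
\]
The last map is evaluation at $\sigma=\beta$, that is, $\mathsf L_\beta$.

The sequence is graded if we put $\deg\eta_i=-1$. Hence
\begin{equation}\label{GM}
\Poin(M(\beta),s,t)=(1-t)^n\sum_k\Hilb(G_k/G_{k-1})\,t^k .
\end{equation}
All this holds for both choices of $\mathcal I$. The two versions of
$G_k$ are nested and have the same Hilbert series by \eqref{GM}, so they
coincide.\hfill$\square$

\bigskip
From now on $\mathcal I$ consists of all flats other than $V$.

\bigskip
\noindent
{\it Proof of Theorem \ref{micro}.}
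Let $\beta=(\lambda,\dots,\lambda)$, and let $\sigma$ now be a single
variable. Identify $\bigoplus_jR\,\partial_\tau^j\delta$ with
$R[\sigma]Q^{-\sigma}$ by
$\partial_\tau^j\delta\mapsto(\sigma)_jQ^{-\sigma-j}$. Then
$\partial_\tau\tau$ acts as $\sigma$. Localizing from $S$ to $R$ does not
change $V^\lambda$, since $\lambda>0$. Let $V_k^\lambda$ be the part of
$V^\lambda$ of degree at most $k$ in $\sigma$.

Use \eqref{mellin} and put every $\sigma_i$ equal to $\sigma$. Let
$G'_k$ and $G'$ be the images of $G_k$ and $G$ in
$R[\sigma]Q^{-\sigma}$. The operator $\tau_1\cdots\tau_n$ specializes to
$\tau$. We claim that $G_k'=V_k^\lambda$.

By the finite generation in Proposition \ref{sheaf}, $G'$ lies in some
$V^\gamma$. So $\tau^eG'\subseteq V^\lambda$ for large $e$. By Lemma
\ref{local}(3), the bijection $\tau_1\cdots\tau_n$ of $K[\eta]$ maps
$K_X^m$ onto $K_X^{m+|\Delta_X|}$, and it maps $R[\eta]$ onto itself.
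Lemma \ref{local}(1), (2) and the description \eqref{intersection} of $G$
therefore give
\[
b(\sigma)G'\subseteq\tau^eG'\subseteq V^\lambda,\qquad
b(\sigma)=\prod_{X\ne V}\ \prod_{p=a_X}^{a_X+e|\Delta_X|-1}
\big(|\Delta_X|\sigma-p\big).
\]
All roots of $b$ are at least $\lambda$. On
$R[\sigma]Q^{-\sigma}/V^\lambda$ the operator $\sigma$ is locally finite
with eigenvalues less than $\lambda$, so $b(\sigma)$ is injective there.
Thus $G'_k\subseteq V_k^\lambda$.

By \cite[Theorem A]{MP2}, evaluation at $\sigma=\lambda$ maps
$V_k^\lambda$ onto $F_kM(\beta)$. Since $\sigma-\lambda$ is also
injective modulo $V^\lambda$, we get an exact sequence
\begin{equation}\label{Vsequence}
0\to V_{k-1}^\lambda\xrightarrow{\ \sigma-\lambda\ }V_k^\lambda
\to F_kM(\beta)\to0 .
\end{equation}
By Theorem \ref{main}, $G'_k$ already maps onto $F_kM(\beta)$. As
$(\sigma-\lambda)G'_{k-1}\subseteq G'_k$, the claim follows by induction
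on $k$.

The coefficients of $\sigma^kQ^{-\sigma}$ in the elements of
$V_k^\lambda$ form $Q^{-k}\widetilde I_k(\lambda)$. For the image of an
element of $G_k$ whose part of degree $k$ is $g$, this coefficient is
$g(1/\alpha_1,\dots,1/\alpha_n)$. By \eqref{graded} and Proposition
\ref{sheaf}, the forms $g$ that occur are the global sections of
$\cL\otimes\Sym^k\cQ$. By Lemma \ref{local}(3), these are the forms of
degree $k$ with $v_X(g)\ge a_X-r_X$ for all $X$. This proves the first
assertion. The second follows from \eqref{Vsequence}, since
$V_k^\lambda/V_{k-1}^\lambda\simeq Q^{-k}\widetilde I_k(\lambda)$.
\hfill$\square$

\bigskip
\noindent
{\it Proof of Theorem \ref{series}.}
Scaling on $V$ grades $\overline C$, with $\deg\nabla_v=-1$. The form
$dx$ has degree $\ell$. Taking graded Euler characteristics in
Proposition \ref{MP}(1) gives
\[
\Poin(M(\beta),s,t)=\frac{s^{-\ell}}{(1-t/s)^\ell}
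\sum_{p,q}(-t)^p(-1)^q\,
\Hilb\,H^q\big(Y,\Omega_Y^{\ell-p}(\log E)(-N)\big).
\]
Now $Y$ is the total space of $\cO_W(-\h)$, with zero section $E_0$. The
bundle $\Omega_Y^1(\log E)$ is an equivariant extension of $\cO_Y$ by the
pullback of $\Omega^1_W(\log D)$. The direct image of $\cO_Y(-N)$ on $W$
is the sum of the line bundles $\cO_W(u\h-\sum_{X\ne V,0}a_XD_X)$, placed
in the degrees $u\ge a_0$. By Proposition \ref{chains} the double sum is
therefore $(1-t)\sum_{u\ge a_0}\Theta(u)s^u$.\hfill$\square$

\bigskip
\noindent
{\it Proof of Theorem \ref{positive}.}
Uniqueness holds because $z$ and $t$ are algebraically independent. Put
$\cN=\cO_W(a_0\h-\sum_{X\ne V,0}a_XD_X)$. Theorem \ref{series},
Proposition \ref{chains} and Lemma \ref{sections} with $x=s$ give
\[
\Poin(M(\beta),s,t)=\frac{s^{a_0}(1+z)}{(1-s)^\ell}\sum_ic_i(\cN)z^i .
\]
Multiplying $\beta$ by a rational number slightly less than $1$ changes
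no $a_X$. So we may suppose that no $\beta_X$ is an integer. Since
$\sum_{X\ne V,0}\beta_XD_X\sim_\Q\beta_0\h$, on $Z_i$ we have
\[
\cN(-\h)^{-1}\sim_\Q(1-a_0+\beta_0)Z_{i-1}+\sum_{X\ne V,0}(a_X-\beta_X)D_X.
\]
This is a divisor with support $D'_i$ and all coefficients strictly
between $0$ and $1$, and $Z_i\setminus D_i'$ is affine. In this situation
the vanishing theorem of Esnault and Viehweg \cite[\S6]{EV} says that
$H^q(Z_i,\Omega^p(\log D_i')\otimes\cN(-\h))=0$ unless $p+q=i$. Hence
$c_i(\cN)=\sum_kh_{i,k}t^k$ with
\begin{equation}\label{hik}
h_{i,k}=\dim H^k\big(Z_i,\Omega^{i-k}(\log D'_i)\otimes\cN(-\h)\big)\ge0 .
\end{equation}
At $t=1$ the Chern character of $\Lambda_i'$ lies in top degree. By
Riemann--Roch the value of $c_i(\cN)$ at $t=1$ is then independent of
$\cN$. It equals $\bar b_i$ by Lemma \ref{sections}.\hfill$\square$

\bigskip
\noindent
{\it Proof of Corollary \ref{denominators}.}
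The inclusion is immediate from Theorem \ref{main}. So equality for all
$k$ means that $\Poin(M(\beta),s,t)$ is the series \eqref{HT}.

Fix weights $\beta'$ with $\sum\beta'_i\le1$. For them only the chain
with $m=0$ occurs in Theorem \ref{series}. By \eqref{gen2},
\[
\Poin(M(\beta'),s,t)=\frac{1}{(s-t)^\ell}\,
\Pi_{V,0}\left(\frac{s-t}{1-s},t\right),
\]
which is the right side of \eqref{HT}. If $\beta_X\le1$ for all
irreducible $X$, then $G_k(\beta)=G_k(\beta')$ by Theorem \ref{main}, and
\eqref{GM} gives the equality.

Conversely suppose that equality holds, and that $\beta_X>1$ for an
irreducible flat $X$. Near a general point of $X$, the ideals
$I_k(\beta)$ and $Q^kR_k$ are pulled back from the corresponding
homogeneous ideals of the arrangement in $V/X$. So we may suppose $X=0$.

We have $G_k(\beta)\subseteq G_k(\beta')$, and these spaces are equal by
\eqref{GM}. Hence $G_k(\rho\beta)=G_k(\beta')$ for all rational
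$0<\rho\le1$, and $M(\rho\beta)$ has the same series as $M(\beta')$. Take
$\rho$ slightly larger than $1/\beta_0$. Then
$\lceil\rho\beta_0\rceil=2$, while $\rho\beta_Z\le1$ for every other flat
$Z$. By Theorem \ref{series} the two series differ by
\[
\frac{s(1-t)}{(s-t)^\ell}\,\kappa_{V,0}(0,-1),\qquad
\kappa_{V,0}(0,-1)=t^{\ell-1}\sum_i(-1)^{\ell-1-i}\,\bar b_i .
\]
The last sum is Crapo's beta invariant, which is nonzero for an
irreducible arrangement \cite{Cr}. This is a
contradiction.\hfill$\square$

\end{document}
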